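\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\Iab}{I^{(\ma,\mb)}}
\DeclareMathOperator{\wt}{wt}

\title[A short proof of the large deviation principle for open ASEP]{A short proof of the large deviation principle for\\ the stationary measures of open ASEP in the fan region}
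\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large deviation principle for the stationary height profile of the open asymmetric simple exclusion process (ASEP), for all jump rates in the fan region. The rate function was found by Derrida, Lebowitz and Speer \cite{DLS03}. The theorem was first proved by Hegde and Yang \cite{HY24}, who deduced it from the totally asymmetric case \cite{BZ24}. We instead estimate the Enaud--Derrida matrix product directly: from above by applying the matrices to geometric vectors, and from below by adding a block of particles at the left end of the configuration and a block of holes at the right end. Beyond elementary facts, the only result used without proof is Mogulskii's theorem for fair coin tosses.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction and main results}

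\subsection{Preface}
The open asymmetric simple exclusion process (ASEP) describes a current of particles between two reservoirs. It is one of the few systems out of equilibrium for which the probability of an atypical stationary density profile can be computed. Derrida, Lebowitz and Speer \cite{DLS02,DLS03} made this computation in the physics literature. Bryc and Zatitskii \cite{BZ24} proved the resulting large deviation principle (LDP) for the totally asymmetric process (TASEP), and Hegde and Yang \cite{HY24} extended it to general open ASEP in the fan region.

The proof in \cite{HY24} compares ASEP with TASEP. It takes the LDP for TASEP and two formulas for its rate function from \cite{BZ24}, and the growth rate of the normalization constant from the Askey--Wilson analysis of \cite{USW04}. The comparison rests on a separation estimate for non-intersecting random walks, proved with monotone couplings, the FKG inequality and resampling. It gives a finite dimensional LDP, which is then lifted to path space by the Dawson--G\"artner theorem.

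In this paper we prove the same theorem without any of these ingredients. Two elementary bounds on the weight of a single configuration reduce the LDP to counting binary sequences. The convex envelope in the rate function appears directly in these bounds. The TASEP case and the growth rate of the normalization constant are consequences of the argument.

\subsection{Definition of the model}
Fix rates $\alpha,\beta>0$, $\gamma,\delta\geq0$ and $0\leq q<1$. The open ASEP is the continuous-time Markov chain on configurations $\tau=(\tau_1,\dots,\tau_N)\in\{0,1\}^N$ with the following transitions, where $1$ stands for a particle and $0$ for a hole. On each pair of neighboring sites, $10$ becomes $01$ at rate $1$, and $01$ becomes $10$ at rate $q$. At site $1$, a hole becomes a particle at rate $\alpha$, and a particle becomes a hole at rate $\gamma$. At site $N$, these two changes have rates $\delta$ and $\beta$, respectively. The chain is irreducible, and we write $\mu_N$ for its stationary measure.

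We use the parameters of \cite{HY24}. Let $\ma\geq\mc$ be the roots of $\alpha z^2-(1-q-\alpha+\gamma)z-\gamma$, and let $\mb\geq\md$ be the roots of $\beta z^2-(1-q-\beta+\delta)z-\delta$. Vieta's formulas give
\begin{equation}\label{eq:vieta}
\gamma=-\alpha\ma\mc,\qquad \delta=-\beta\mb\md,\qquad \alpha(1+\ma)(1+\mc)=\beta(1+\mb)(1+\md)=1-q,
\end{equation}
so that $\ma,\mb\geq0$ and $\mc,\md\in(-1,0]$. The \emph{fan region} is the set of rates with $\ma\mb<1$, or equivalently
\begin{equation}\label{eq:fan}
\ell:=\frac{\ma}{1+\ma}\;<\;r:=\frac{1}{1+\mb}.
\end{equation}
We assume \eqref{eq:fan} from now on. The values $\ma=0$, $\mb=0$ and $q=0$ are allowed, with the conventions $0^0=1$ and $0\log0=0$.

The \emph{height profile} of $\tau\in\{0,1\}^N$ is the function $h_\tau$ on $[0,1]$ that linearly interpolates the values
\[
h_\tau(j/N)=(\tau_1+\dots+\tau_j)/N,\qquad j=0,\dots,N.
\]
We write $h_N$ for the random function $h_\tau$ when $\tau$ has law $\mu_N$.

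\subsection{The large deviation principle}
Let $C_0=C_0([0,1],\RR)$ be the space of continuous functions vanishing at $0$, with the supremum norm $\|\cdot\|$. Let $\Y\subset C_0$ consist of the absolutely continuous $f$ with $0\leq f'\leq1$ almost everywhere, that is, of the nondecreasing $1$-Lipschitz functions. This set is compact and contains every height profile.

\begin{definition}
A function $I:C_0\to[0,\infty]$ is a \emph{good rate function} if $\{I\leq t\}$ is compact for every $t<\infty$. The sequence $\{h_N\}$ satisfies the LDP with rate function $I$ if, for all closed $C\subset C_0$ and all open $U\subset C_0$,
\[
\limsup_{N\to\infty}\frac1N\log\mu_N(h_N\in C)\leq-\inf_C I,\qquad
\liminf_{N\to\infty}\frac1N\log\mu_N(h_N\in U)\geq-\inf_U I.
\]
\end{definition}

For $s,t\in[0,1]$ put
\[
L(s,t):=s\log t+(1-s)\log(1-t),\qquad H(s):=L(s,s),\qquad G(s):=\min(\max(s,\ell),r).
\]
For $f\in\Y$, let $\tf$ be its convex envelope (its greatest convex minorant), let $\tf'$ be the derivative of $\tf$, and put $G_*(x):=G(\tf'(x))$. The following is the main theorem of \cite{HY24}. We prove it in Section~\ref{sec:LDP}.

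\begin{theorem}\label{thm:main}
Suppose that $\ma\mb<1$. Then $\{h_N\}_{N\geq1}$ satisfies the LDP in $C_0$ with the good rate function given by
\begin{equation}\label{eq:rate}
\Iab(f)=\int_0^1H(f'(x))\dx+\int_0^1\Big(\tf'(x)\log G_*(x)+\big(1-\tf'(x)\big)\log\big(1-G_*(x)\big)\Big)\dx-\log J(\ma,\mb)
\end{equation}
for $f\in\Y$, and by $\Iab(f)=\infty$ for $f\notin\Y$. Here
\[
J(\ma,\mb):=\begin{cases}
\ma/(1+\ma)^2&\text{if }\ma>1,\\
\mb/(1+\mb)^2&\text{if }\mb>1,\\
1/4&\text{if }\ma,\mb\leq1.
\end{cases}
\]
\end{theorem}

\subsection{Related works}
The matrix product ansatz is due to Derrida, Evans, Hakim and Pasquier \cite{DEHP93}. Like \cite{HY24}, we use the representation of Enaud and Derrida \cite{ED04}, whose entries are nonnegative. Expanding the product gives a sum over pairs of paths, or two layers. This point of view was developed in \cite{DEL04,BLD23,BZ24,HY24}, among other works.

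The closest works to ours are \cite{HY24} and \cite{BZ24}, and several of the ideas below are borrowed. The observation that the matrix entries are close to $1$ when the layers are far apart underlies \cite{HY24}, where it is traced to \cite{ACH24}. The function $G_*$ comes from the convex envelope construction of \cite{DLS03}. Its role as the slope of the optimal second layer, and the use of Mogulskii's theorem for both layers, appear for TASEP in \cite{BZ24}. Boundary vectors indexed by an intermediate density underlie the additivity formula of \cite{DLS03}, and our upper bound may be viewed as a one-sided version of that formula at finite $N$. Gonz\'alez Duhart, M\"orters and Zimmer \cite{GMZ14} bound matrix products from above using exponential weights, and from below by counting, to obtain an LDP for the overall density of the semi-infinite TASEP. What we add is the pair of matching bounds in Proposition~\ref{prop:key}, which we have not found in the literature.

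Among more recent works, Gabrielli and Iacovissi \cite{GI26} study large deviations for measures of matrix product form. Schmid and Yang \cite{SY26a,SY26b} prove total variation approximations and moderate deviation estimates for the stationary open ASEP in the shock and fan regions. We do not treat the shock region $\ma\mb>1$, where the series defining the Enaud--Derrida weights diverges.

\subsection{Method of proof}
Write the two integrals in \eqref{eq:rate} as $S(f)$ and $\Phi(f)$. About $e^{-NS(f)}$ configurations have a profile close to $f$. It is therefore enough to show that all of them have matrix product weight at most about $e^{-N\Phi(f)}$, and that sufficiently many of them have weight at least about this large.

For the upper bound, each of the two matrices maps a geometric row vector to at most a constant multiple of itself, entry by entry. Since all entries are nonnegative, we may increase the ratio of the geometric vector as we move through the product. Thus each nondecreasing sequence of ratios between $\ma$ and $1/\mb$ bounds the weight by a product of scalars. The slopes of the convex envelope provide the sequence that gives $\Phi$.

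For the lower bound, we keep only the second layers that follow the slope $G_*$, and lower them by a distance of order $\ep N$. They are then far from the first layer, so the matrix entries along them are almost $1$. Lowering the second layer changes the boundary weights, and makes them vanish if $\ma\mb=0$. To avoid this, we add of order $\ep N$ particles on the left, along which the gap between the layers opens, and equally many holes on the right, along which it closes. This changes the profile by $O(\ep)$ and costs a factor $e^{-O(\ep N)}$. The layers are separated by construction, so no probability of separation has to be estimated.

\subsection*{Outline of the rest of the paper}
Section~\ref{sec:weights} verifies the matrix product formula and states the key estimate, Proposition~\ref{prop:key}. Section~\ref{sec:estimate} proves this estimate, and Section~\ref{sec:LDP} deduces Theorem~\ref{thm:main}.

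\section{The matrix product weights in the fan region}\label{sec:weights}
In Section~\ref{sec:MPA} we recall the formula for $\mu_N$. It is well known, and we include its verification to keep the paper self-contained. In Section~\ref{sec:key} we state our bounds on the weights.

\subsection{The Enaud--Derrida representation}\label{sec:MPA}
Let $\D$ and $\E$ be the matrices indexed by $\ZZ_{\geq0}$ whose only nonzero entries are
\begin{equation}\label{eq:entries}
\D_{y,y}=1+\md q^y,\qquad \D_{y,y+1}=1-q^{y+1},\qquad \E_{y,y}=1+\mc q^y,\qquad \E_{y+1,y}=1-\mc\md q^y.
\end{equation}
Let $\langle W|$ be the row vector and $|V\rangle$ the column vector with entries
\[
W_y=\ma^y,\qquad V_y=\mb^y\prod_{i=0}^{y-1}\frac{1-\mc\md q^i}{1-q^{i+1}}.
\]
Put $\kappa:=\min(1+\mc,1+\md,1-q)>0$. Since $\mc,\md\in(-1,0]$,
\begin{equation}\label{eq:entry bounds}
\text{each of the four numbers in \eqref{eq:entries} lies between $\max(\kappa,1-q^y)$ and $1$.}
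\end{equation}
The product in $V_y$ is positive and has a limit in $(0,\infty)$ as $y\to\infty$. Hence there is a constant $M$ such that
\begin{equation}\label{eq:V bounds}
M^{-1}\mb^y\leq V_y\leq M\mb^y\qquad\text{for all }y\geq0.
\end{equation}

Write $\X^{(1)}=\D$ and $\X^{(0)}=\E$. The \emph{weight} of a word $\tau\in\{0,1\}^N$, $N\geq0$, is
\begin{equation}\label{eq:weight}
\wt(\tau):=\langle W|\X^{(\tau_1)}\cdots\X^{(\tau_N)}|V\rangle=\sum_{y_0,\dots,y_N\geq0}\ma^{y_0}\Bigg(\prod_{j=1}^N\X^{(\tau_j)}_{y_{j-1},y_j}\Bigg)V_{y_N}.
\end{equation}
In the two-layer picture, $y_j$ is the gap between the layers. All terms are nonnegative, so the product may be bracketed in any way. For each $y_0$ at most $2^N$ terms are nonzero, and they satisfy $|y_N-y_0|\leq N$. The sum is therefore finite, by \eqref{eq:V bounds} and $\ma\mb<1$. The term with all $y_j=0$ shows that it is positive.

\begin{lemma}[\cite{DEHP93,ED04}]\label{lem:MPA}
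We have $\mu_N(\tau)=\wt(\tau)/Z_N$, where $Z_N:=\sum_{\tau\in\{0,1\}^N}\wt(\tau)$.
\end{lemma}

\begin{proof}
We first check the relations
\begin{equation}\label{eq:DEHP}
\D\E-q\E\D=(1-q)(\D+\E),\quad \langle W|(\alpha\E-\gamma\D)=(1-q)\langle W|,\quad (\beta\D-\delta\E)|V\rangle=(1-q)|V\rangle.
\end{equation}
The first says that the tridiagonal matrix $(\D-\Id)(\E-\Id)-q(\E-\Id)(\D-\Id)$ equals $(1-q)\Id$. Its entries at $(y,y+1)$ and $(y+1,y)$ are multiples of $q^{y+1}-q\cdot q^y=0$, and its entry at $(y,y)$ is
\[
(1-q)\mc\md q^{2y}+(1-q^{y+1})(1-\mc\md q^y)-(1-q^y)(q-\mc\md q^y)=1-q.
\]
Next, entry $y$ of $\langle W|(\E+\ma\mc\D)$ equals $W_y$ times
\[
(1+\mc q^y)+\ma(1-\mc\md q^y)+\ma\mc(1+\md q^y)+\mc(1-q^y)=(1+\ma)(1+\mc).
\]
Since $(1-q^{y+1})V_{y+1}=\mb(1-\mc\md q^y)V_y$, entry $y$ of $(\D+\mb\md\E)|V\rangle$ equals $V_y$ times the same expression with $(\mb,\md,\mc)$ in place of $(\ma,\mc,\md)$. By \eqref{eq:vieta}, this gives the other two relations.

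Fix $\tau\in\{0,1\}^N$ and put $e_j:=(1-q)(2\tau_j-1)\wt(\tau_1,\dots,\tau_{j-1},\tau_{j+1},\dots,\tau_N)$. Give each configuration its weight as mass, and consider the net rate at which mass flows into $\tau$. By \eqref{eq:DEHP}, the left reservoir contributes $e_1$, the pair of sites $(j,j+1)$ contributes $e_{j+1}-e_j$, and the right reservoir contributes $-e_N$. These contributions sum to zero, so $\wt$ is stationary.
\end{proof}

\subsection{An estimate for the weights}\label{sec:key}
For $f\in\Y$, the convex function $\max(0,f(1)-1+x)$ lies below $f$ and agrees with it at $x=0$ and $x=1$. Since $\tf$ is convex and lies between these two functions, we have
\begin{equation}\label{eq:envelope}
\tf\in\Y\qquad\text{and}\qquad\tf(1)=f(1).
\end{equation}
Put $\varphi(s):=L(s,G(s))$, and for $f\in\Y$ define
\[
S(f):=\int_0^1H(f'(x))\dx,\qquad \Phi(f):=\int_0^1\varphi(\tf'(x))\dx.
\]
Thus $\Iab=S+\Phi-\log J(\ma,\mb)$ on $\Y$. For $0<t<1$ we have $L(s,t)=H(t)+(s-t)\log\frac{t}{1-t}$. Using this with $t=\ell$ when $s<\ell$, and with $t=r$ when $s>r$, gives
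\begin{equation}\label{eq:phi}
\varphi(s)=H(G(s))-(\ell-s)_+\log\ma-(s-r)_+\log\mb.
\end{equation}
If $\ma=0$, then $\ell=0$ and the second term vanishes. If $\mb=0$, then $r=1$ and the third term vanishes. In all cases, $\varphi$ is finite and continuous on $[0,1]$.

We write $1^k\tau0^k$ for the word $\tau$ preceded by $k$ particles and followed by $k$ holes.

\begin{proposition}\label{prop:key}
Fix $\ep>0$.
\begin{enumerate}
\item For all sufficiently large $n$ and all $\tau\in\{0,1\}^n$,
\[
\wt(\tau)\leq e^{-n\Phi(h_\tau)+\ep n}.
\]
\item Fix also $f\in\Y$. For all sufficiently large $n$, all integers $k\geq6\ep n$, and all $\tau\in\{0,1\}^n$ with $\|h_\tau-f\|<\ep$,
\[
\wt(1^k\tau0^k)\geq\kappa^{2k}e^{-n\Phi(f)-\ep n}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}
The added blocks cannot be omitted in general. If $\ma=0$ and $\mc<0$, then the empty configuration has weight $(1+\mc)^n$, although $\Phi$ vanishes at its profile.
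\end{remark}

\section{Proof of the weight estimate}\label{sec:estimate}
We state the counting result that we need in Section~\ref{sec:count}, and prove Proposition~\ref{prop:key} in Section~\ref{sec:proof key}.

\subsection{A standard result on random walks}\label{sec:count}
Set $S=\infty$ outside $\Y$. Mogulskii's theorem states that, for $\tau$ uniform on $\{0,1\}^n$, the profiles $h_\tau$ satisfy the LDP with the good rate function $S+\log2$. Multiplying the probabilities by $2^n$ gives the following form.

\begin{theorem}[Mogulskii; see Theorem 5.1.2 and Lemma 5.1.4 in \cite{DZ98}]\label{thm:count}
The function $S$ is lower semicontinuous on $C_0$. For all closed $C\subset C_0$ and all open $U\subset C_0$,
\begin{align*}
\limsup_{n\to\infty}\frac1n\log\#\{\tau\in\{0,1\}^n:h_\tau\in C\}&\leq-\inf_CS,\\
\liminf_{n\to\infty}\frac1n\log\#\{\tau\in\{0,1\}^n:h_\tau\in U\}&\geq-\inf_US.
\end{align*}
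\end{theorem}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:proof key}

\begin{proof}[Proof of part (1)]
For $t\in[0,1)$, let $\langle t|$ be the row vector $(1,z,z^2,\dots)$ with $z=t/(1-t)$. Its entries are nondecreasing in $t$, and $\langle\ell|=\langle W|$. The entries \eqref{eq:entries} are at most $1$, so for $t\in(0,1)$ we have, entry by entry, $\langle t|\D\leq(1+z^{-1})\langle t|$ and $\langle t|\E\leq(1+z)\langle t|$. Since $1+z^{-1}=1/t$ and $1+z=1/(1-t)$, this reads
\[
\langle t|\X^{(i)}\leq e^{-L(i,t)}\langle t|,\qquad i\in\{0,1\}.
\]
Let $\ell<t_1\leq\dots\leq t_n\leq t_*<r$. We go through the product \eqref{eq:weight} from left to right, raising the parameter of the row vector to $t_j$ just before the $j$th matrix. All entries are nonnegative, so we obtain
\begin{equation}\label{eq:chain}
\wt(\tau)\leq\exp\Bigg(-\sum_{j=1}^nL(\tau_j,t_j)\Bigg)\langle t_*|V\rangle.
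\end{equation}
The last factor is finite by \eqref{eq:V bounds}, because $t_*<r$ means that $\mb t_*/(1-t_*)<1$.

It remains to choose the $t_j$. The graph of the convex envelope of $h_\tau$ is a polygonal line whose vertices are among the points $(j/n,h_\tau(j/n))$. Let $s_1\leq\dots\leq s_n$ be its slopes on the intervals $[(j-1)/n,j/n]$. Fix $\eta\in(0,1)$ with $-\log(1-\eta)<\ep$, and take
\[
t_j:=(1-\eta)G(s_j)+\eta\,\frac{\ell+r}{2},\qquad t_*:=(1-\eta)r+\eta\,\frac{\ell+r}{2}.
\]
Along each side of the polygonal line, $t_j$ is constant. The $\tau_j$ and the $s_j$ have the same sum along that side, since both of its ends lie on the graph of $h_\tau$. As $L$ is affine in its first argument,
\[
\sum_{j=1}^nL(\tau_j,t_j)=\sum_{j=1}^nL(s_j,t_j)\geq\sum_{j=1}^n\big(\varphi(s_j)+\log(1-\eta)\big)=n\Phi(h_\tau)+n\log(1-\eta).
\]
The inequality uses $t_j\geq(1-\eta)G(s_j)$ and $1-t_j\geq(1-\eta)(1-G(s_j))$. The constant $\langle t_*|V\rangle$ depends on neither $n$ nor $\tau$, so \eqref{eq:chain} gives the claim.
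\end{proof}

\begin{proof}[Proof of part (2)]
We first choose a macroscopic gap between the layers, and then count paths that follow it.

\smallskip
\noindent\textbf{Step 1.} Define $g\in\Y$ and $A,B\geq0$ by
\[
g(0)=0,\qquad g'=G(\tf'),\qquad A:=\int_0^1(\ell-\tf'(x))_+\dx,\qquad B:=\int_0^1(\tf'(x)-r)_+\dx.
\]
Note that $A=0$ if $\ma=0$, and $B=0$ if $\mb=0$. Integrating \eqref{eq:phi} gives
\begin{equation}\label{eq:duality}
\Phi(f)=S(g)-A\log\ma-B\log\mb.
\end{equation}
Since $g'-\tf'=(\ell-\tf')_+-(\tf'-r)_+$, we have $g-\tf\leq A$ on $[0,1]$ and $g(1)-\tf(1)=A-B$. By $f\geq\tf$ and \eqref{eq:envelope}, the function $u:=A+f-g$ therefore satisfies
\begin{equation}\label{eq:gap}
u\geq0\ \text{ on }[0,1],\qquad u(1)=B.
\end{equation}

\smallskip
\noindent\textbf{Step 2.} Let $m:=\lceil\ep n\rceil$, and take $n$ so large that $5m\leq6\ep n$. Then $5m\leq k$. To each $\sigma\in\{0,1\}^n$ with $\|h_\sigma-g\|<\ep$ we associate the integer path
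\[
y_j:=\lfloor nA\rfloor+3m+\sum_{i=1}^j(\tau_i-\sigma_i),\qquad j=0,\dots,n.
\]
Different $\sigma$ give different paths. The sum differs from $n(f-g)(j/n)$ by less than $2m$, so
\[
m-1<y_j-nu(j/n)<5m.
\]
By \eqref{eq:gap}, it follows that
\[
y_j\geq m\ \text{ for all }j,\qquad 0\leq y_0-\lfloor nA\rfloor\leq k,\qquad 0\leq y_n-\lfloor nB\rfloor\leq k.
\]

The matrix $\D$ allows the steps $0$ and $+1$, and $\E$ allows the steps $0$ and $-1$. In particular, $\X^{(\tau_j)}$ allows the step $y_j-y_{j-1}=\tau_j-\sigma_j$. We can therefore form a path in the sum \eqref{eq:weight} for the word $1^k\tau0^k$ as follows. It climbs from $\lfloor nA\rfloor$ to $y_0$ during the first $k$ steps, then follows $y_0,\dots,y_n$, and descends from $y_n$ to $\lfloor nB\rfloor$ during the last $k$ steps. By \eqref{eq:entry bounds}, each of the $2k$ outer steps contributes a factor at least $\kappa$, and each of the $n$ middle steps contributes a factor at least $1-q^m$. Summing over $\sigma$ and using \eqref{eq:V bounds}, we get
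\begin{equation}\label{eq:lower}
\wt(1^k\tau0^k)\geq M^{-1}\kappa^{2k}(1-q^m)^n\,\ma^{\lfloor nA\rfloor}\mb^{\lfloor nB\rfloor}\,\#\{\sigma\in\{0,1\}^n:\|h_\sigma-g\|<\ep\}.
\end{equation}
Here $(1-q^m)^n\to1$, and the number of $\sigma$ is at least $e^{-nS(g)-o(n)}$ by Theorem~\ref{thm:count}. By \eqref{eq:duality}, the right side of \eqref{eq:lower} is thus at least $\kappa^{2k}e^{-n\Phi(f)-o(n)}$. The error $o(n)$ depends on neither $\tau$ nor $k$, which proves the claim.
\end{proof}

\section{Proof of the large deviation principle}\label{sec:LDP}
Section~\ref{sec:rate} establishes two properties of the rate function. Section~\ref{sec:proof main} combines them with Proposition~\ref{prop:key}.

\subsection{The rate function}\label{sec:rate}
Put $K:=S+\Phi$ on $\Y$, and $K:=\infty$ on $C_0\setminus\Y$.

\begin{lemma}\label{lem:rate}
The function $\Phi$ is bounded and continuous on $\Y$, and $\min K=\log J(\ma,\mb)$.
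\end{lemma}

\begin{proof}
For $f,g\in\Y$, the function $\tf-\|f-g\|$ is a convex minorant of $g$. By symmetry, $\|\tf-\widetilde g\|\leq\|f-g\|$. When convex functions converge on $[0,1]$, their derivatives converge almost everywhere, because they lie between left and right difference quotients. Since $\varphi$ is continuous on $[0,1]$, the first assertion follows by bounded convergence.

Let $p:=G(1/2)$. Then $p=\ell>1/2$ if $\ma>1$, $p=r<1/2$ if $\mb>1$, and $p=1/2$ otherwise. In each case $p(1-p)=J(\ma,\mb)$ and $G(1-p)=p$. The function $t\mapsto L(s,t)$ increases on $[0,s]$ and decreases on $[s,1]$. Its maximum over $[0,1]$ is therefore $H(s)$, and its maximum over $[\ell,r]$ is $\varphi(s)$. In particular, $H(s)\geq L(s,1-p)$ and $\varphi(s)\geq L(s,p)$. Integrating these inequalities and using \eqref{eq:envelope}, we find for $f\in\Y$ that
\[
K(f)\geq L(f(1),1-p)+L(f(1),p)=\log\big(p(1-p)\big).
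\]
Equality holds for $f(x)=(1-p)x$, because $G(1-p)=p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof main}

\begin{proof}
For $F\subset C_0$, let $\nu_N(F)$ be the total weight of the words $\tau\in\{0,1\}^N$ with $h_\tau\in F$. By Lemma~\ref{lem:MPA}, $\mu_N(h_N\in F)=\nu_N(F)/Z_N$. We prove the two large deviation bounds for $\nu_N$, and then normalize.

\smallskip
\noindent\textbf{Step 1.} Let $C\subset C_0$ be closed and let $\ep>0$. By Lemma~\ref{lem:rate}, $C\cap\Y$ is the union of finitely many of the closed sets $C_i:=\{f\in C\cap\Y:i\ep\leq\Phi(f)\leq(i+1)\ep\}$, $i\in\ZZ$. Proposition~\ref{prop:key}(1) and Theorem~\ref{thm:count} give
\[
\limsup_{N\to\infty}\frac1N\log\nu_N(C_i)\leq\ep-i\ep-\inf_{C_i}S\leq2\ep-\inf_CK.
\]
Taking the union over $i$ and letting $\ep\to0$, we obtain
\begin{equation}\label{eq:closed}
\limsup_{N\to\infty}\frac1N\log\nu_N(C)\leq-\inf_CK.
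\end{equation}

\smallskip
\noindent\textbf{Step 2.} Let $U\subset C_0$ be open and let $f\in U\cap\Y$. Take $\ep\in(0,1/12)$ so small that $U$ contains the ball of radius $20\ep$ around $f$. For large $N$, put $k:=\lceil6\ep N\rceil$ and $n:=N-2k$.

For $\tau\in\{0,1\}^n$, let $\lambda(t):=nh_\tau(t/n)$ on $[0,n]$, extended by constants to a $1$-Lipschitz function on $\RR$. Then
\[
Nh_{1^k\tau0^k}(x)=\lambda(Nx-k)+\min(Nx,k),\qquad Nh_\tau(x)=\lambda(nx)+2kh_\tau(x).
\]
Since $|Nx-k-nx|\leq k$, these two profiles are within $3k/N$ of each other, and $3k/N<19\ep$ for large $N$. Hence $\|h_\tau-f\|<\ep$ implies $h_{1^k\tau0^k}\in U$. Proposition~\ref{prop:key}(2) now gives, for large $N$,
\[
\nu_N(U)\geq\kappa^{2k}e^{-n\Phi(f)-\ep n}\,\#\{\tau\in\{0,1\}^n:\|h_\tau-f\|<\ep\}.
\]
By Theorem~\ref{thm:count}, the lower limit of $\frac1N\log\nu_N(U)$ is at least $12\ep\log\kappa-(1-12\ep)(K(f)+\ep)$. Letting $\ep\to0$ and optimizing over $f$, we obtain
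\begin{equation}\label{eq:open}
\liminf_{N\to\infty}\frac1N\log\nu_N(U)\geq-\inf_UK.
\end{equation}
If $U\cap\Y$ is empty, then \eqref{eq:open} holds trivially.

\smallskip
\noindent\textbf{Conclusion of the proof.} Taking $C=U=C_0$ in \eqref{eq:closed} and \eqref{eq:open} and using Lemma~\ref{lem:rate}, we get
\[
\lim_{N\to\infty}\frac1N\log Z_N=-\min K=-\log J(\ma,\mb).
\]
Subtracting this from \eqref{eq:closed} and \eqref{eq:open} gives the LDP with rate function $K-\log J(\ma,\mb)=\Iab$. This function is nonnegative and lower semicontinuous, by Theorem~\ref{thm:count} and Lemma~\ref{lem:rate}. It is infinite outside the compact set $\Y$, so it is a good rate function.
\end{proof}

\end{document}
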